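# A short proof of uniqueness in the higher order fractional Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covi, Mönkkönen, Railo and Uhlmann proved that partial exterior data for $(-\Delta)^s+P$ determine the differential operator $P$, of order less than $2s$, for two classes of rough coefficients. We give one short, self-contained proof for both classes. The data are matrix elements of the interior Green operator between two families of sources that do not depend on $P$. Both families are dense, by the Weierstrass theorem in one variable. So the data determine the Green operator, and hence $P$.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded open set, and let $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Let $s>0$ be a non-integer, and let $m$ be an integer with $0\le m<2s$. Functions may be complex valued, and pairings are bilinear.

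Put $J=(1-\Delta)^{1/2}$, and write $\|u\|_t=\|J^tu\|_{L^2}$ for the norm of $H^t=H^t(\mathbb R^n)$. Let $V=\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s$, and let $V'$ be its dual.

We consider operators $P=\sum_{|\alpha|\le m}a_\alpha\partial^\alpha$ in which each coefficient is of one of two types.

**(I)** $a_\alpha\in M_0(H^{s-|\alpha|}\to H^{-s})$. That is, the distribution $a_\alpha$ is a limit of functions in $C_c^\infty(\mathbb R^n)$ in the multiplier norm
$$\sup\{|\langle a,\varphi\psi\rangle| : \varphi,\psi\in C_c^\infty(\mathbb R^n),\ \|\varphi\|_{s-|\alpha|}=\|\psi\|_s=1\}.$$

**(II)** $a_\alpha\in H^{r,\infty}(\Omega)$ with $r=\max\{0,|\alpha|-s\}$. That is, $a_\alpha=J^{-r}b$ in $\Omega$ for some $b\in L^\infty(\mathbb R^n)$. We set $a_\alpha=0$ outside $\Omega$.

For test functions $u,w$ define
$$E(u,w)=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}w\,dx,\qquad B(u,w)=E(u,w)+\sum_{|\alpha|\le m}\langle a_\alpha,w\,\partial^\alpha u\rangle .$$
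If $f,g\in C_c^\infty(\Omega_e)$ and $v,w\in C_c^\infty(\Omega)$, disjointness of supports gives
$$B(f+v,g+w)=B(f,g)+E(f,w)+E(g,v)+B(v,w).\tag{1}$$
By Lemma 2 below, this expression extends continuously to $v,w\in V$. As in [CMRU], we always assume that zero is not a Dirichlet eigenvalue:
$$\text{if } v\in V \text{ and } B(v,w)=0\text{ for all }w\in V,\text{ then }v=0.\tag{2}$$

The solution of $((-\Delta)^s+P)u=0$ in $\Omega$ with exterior value $f\in C_c^\infty(\Omega_e)$ is the function $u_f\in f+V$ such that $B(u_f,w)=0$ for all $w\in V$. We prove below that it exists and is unique. The exterior Dirichlet-to-Neumann (DN) map is given by
$$\langle\Lambda_Pf,g\rangle=B(u_f,g),\qquad f,g\in C_c^\infty(\Omega_e).$$

**Theorem.** *Let $P_1,P_2$ be operators as above, both satisfying (2). Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. If*
$$\Lambda_{P_1}f|_{W_2}=\Lambda_{P_2}f|_{W_2}\quad\text{for all }f\in C_c^\infty(W_1),$$
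*then $a_{1,\alpha}=a_{2,\alpha}$ in $\Omega$ for all $|\alpha|\le m$.*

For type (I) this is Theorem 1.1 of [CMRU]. For type (II) it contains their Theorem 1.4. That theorem also assumes that $\Omega$ is Lipschitz, and that $a_\alpha$ lies in the smaller space $H^{r+\delta,\infty}(\Omega)$ when $r\in\{\frac12,\frac32,\dots\}$. We need neither assumption.

## 2. Earlier proofs and what is new

Ghosh, Salo and Uhlmann [GSU] proved the theorem for bounded potentials and $0<s<1$. It was extended to multiplier potentials in [RS], to drifts in [CLR], to potentials with $s>1$ in [CMR], and to general $P$ in [CMRU]. Railo and Zimmermann [RZ] gave an abstract form of the same argument, with unique continuation and well-posedness as hypotheses.

The proof in [CMRU] imports a unique continuation theorem that rests on the Caffarelli–Silvestre extension and Carleman estimates. Elementary proofs of such theorems go back to Riesz [Ri]; see [GSU, Remark 4.2] and [IM]. Berger and Schilling [BS, Corollary 2.9] recently gave a short one for $0<s<1$.

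The simplest complete route I know from the literature therefore combines [CMRU] or [RZ] with [BS]. The table compares that route with the present proof.

| Step | Known route | This paper |
|---|---|---|
| Solvability | Poincaré and Gårding inequalities, then Fredholm theory, for the equation and its adjoint | Fredholm alternative for one operator |
| Nonlocality | Induction over the functions $y^\beta\lvert y\rvert^{-n-2s-2k}$, then Stone–Weierstrass | One identity for $\Delta$ and Weierstrass on an interval, for all $s$ and $n$ |
| Use of the data | Adjoint DN map, Alessandrini identity, Runge approximation for the equation and its adjoint | Formula (4) |
| Coefficients | Induction on $\lvert\alpha\rvert$ | One substitution |
| Type (II) | Kato–Ponce inequality and a second coercivity proof | Lemma 3, proved directly |

The main change is to recover the Green operator first. This removes the adjoint problem and all approximation by solutions. The remaining difficulty is Lemma 1, which does not involve $P$ and is proved in full. The contribution is this proof as a whole, including the short arguments for Lemmas 1 and 3.

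Several ingredients have precedents.

- Formula (4) is a Schur complement. This view of the DN map appears in [L], and a corresponding identity for potentials appears in [HL].
- For $0<s<1$, the dual statement of Lemma 1 is part of [GRSU, Lemma 2.2], where it is deduced from unique continuation.
- Applying powers of $\Delta$ to a potential goes back to Riesz. Passing from a fractional power to the heat kernel is an idea used in [GU, FGKU].
- The papers [GRSU, HL] avoid Runge approximation for bounded potentials. They divide by a solution, a step that is not available for general $P$.

We use no result from these papers. Besides basic Fourier and functional analysis, we use two textbook facts.

**Rellich's theorem.** Since $\Omega$ is bounded, the inclusion $V\to H^t$ is compact for $t<s$.

**Interpolation** ([BL, Theorems 4.1.2 and 6.4.5], needed only for type (II)). Suppose a linear map $T$ sends $H^{p_i}$ to $H^{q_i}$ with norm at most $N_i$, for $i=0,1$. Then for $0<\theta<1$ it sends $H^{(1-\theta)p_0+\theta p_1}$ to $H^{(1-\theta)q_0+\theta q_1}$ with norm at most $CN_0^{1-\theta}N_1^\theta$, where $C$ does not depend on $T$.

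## 3. The proof

For $f\in C_c^\infty(\Omega_e)$ define $Kf\in V'$ by
$$\langle Kf,v\rangle=E(f,v)=\int v\,(-\Delta)^sf\,dx,\qquad v\in V.$$

**Lemma 1.** *If $W\subset\Omega_e$ is nonempty and open, then $K(C_c^\infty(W))$ is dense in $V'$.*

*Proof.* Suppose $v\in V$ satisfies $\langle Kf,v\rangle=0$ for all $f\in C_c^\infty(W)$. Since $V$ is a Hilbert space, it suffices to show that $v=0$. Note that $v$ is integrable and supported in $\overline\Omega$.

Put $\nu=n+2s$. The convolution kernel $\mathcal F^{-1}(|\xi|^{2s})$ of $(-\Delta)^s$ is a radial distribution, homogeneous of degree $-\nu$. It therefore equals $c|x|^{-\nu}$ away from the origin. If $c$ were zero, the kernel would be supported at the origin and $|\xi|^{2s}$ would be a polynomial. Since $s\notin\mathbb Z$, we have $c\ne0$.

The functions
$$U_\lambda(x)=\int v(y)\,|x-y|^{-\lambda}\,dy$$
are smooth on $\Omega_e$, and $\langle Kf,v\rangle=c\int fU_\nu$. Hence $U_\nu=0$ on $W$. Differentiation under the integral gives
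$$\Delta U_\lambda=\lambda(\lambda+2-n)\,U_{\lambda+2},$$
and the constant is positive for $\lambda\ge\nu$. Thus
$$\int v(y)\,|x-y|^{-\nu}\,p\big(|x-y|^{-2}\big)\,dy=0\quad\text{for all }x\in W\text{ and all polynomials }p.\tag{3}$$

Fix $x\in W$. For $y\in\overline\Omega$, the distance $\rho=|x-y|$ stays in a compact subinterval of $(0,\infty)$. By the Weierstrass theorem, $\rho^\nu e^{-\rho^2}$ is a uniform limit of polynomials in $\rho^{-2}$ on that interval. So (3) gives
$$\int v(y)\,e^{-|x-y|^2}\,dy=0,\qquad x\in W.$$
The left side is an entire function of $x$, so it vanishes on $\mathbb R^n$. Taking Fourier transforms gives $\hat v(\xi)e^{-|\xi|^2/4}=0$. Hence $v=0$. ∎

**Lemma 2.** *The formula $\langle Av,w\rangle=B(v,w)$, for $v,w\in C_c^\infty(\Omega)$, defines a bounded operator $A:V\to V'$. If (2) holds, then $A$ has a bounded inverse.*

*Proof.* We first show that $\langle Q_\alpha v,w\rangle=\langle a_\alpha,w\,\partial^\alpha v\rangle$ defines a compact operator $Q_\alpha:V\to V'$. Let $r=\max\{0,|\alpha|-s\}$. Since $|\alpha|<2s$, we can choose $t$ with $r<t<s$.

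Suppose that $a_\alpha$ belongs to $C_c^\infty(\mathbb R^n)$ or is of type (II). Then
$$\|a_\alpha w\|_r\le C\|w\|_t,\qquad w\in C_c^\infty(\Omega).$$
In the first case this holds because multiplication by a test function is bounded on $H^r$. In the second case $a_\alpha w=wJ^{-r}b$ on all of $\mathbb R^n$, and the estimate is Lemma 3 below.

By Rellich's theorem, $w\mapsto a_\alpha w$ is compact from $V$ to $H^r$. So its transpose $H^{-r}\to V'$ is compact. The operator $Q_\alpha$ is the bounded map $\partial^\alpha:V\to H^{-r}$ followed by this transpose, and is therefore compact.

For type (I), the operator norm of $Q_\alpha$ is at most the multiplier norm of $a_\alpha$. Approximating $a_\alpha$ by test functions shows that $Q_\alpha$ is a norm limit of compact operators, hence compact.

Now define $\langle A_0v,w\rangle=E(v,w)+\int vw$. Since $1+|\xi|^{2s}$ is comparable to $(1+|\xi|^2)^s$, the form $\langle A_0v,\bar w\rangle$ is an equivalent inner product on $V$. By the Riesz representation theorem, $A_0:V\to V'$ is an isomorphism.

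The term $\int vw$ also defines a compact operator, by Rellich's theorem. So $A-A_0$ is compact. Condition (2) says that $A$ is injective, and the Fredholm alternative gives a bounded inverse. ∎

**Proof of the theorem.** Let $f,g\in C_c^\infty(\Omega_e)$ and $v\in V$. By (1), the function $f+v$ is a solution exactly when $Kf+Av=0$. So there is a unique solution, namely $u_f=f-A^{-1}Kf$. Using (1) again,
$$\boxed{\ \langle\Lambda_Pf,g\rangle=B(f,g)-\langle Kg,A^{-1}Kf\rangle.\ }\tag{4}$$

Let $A_j$ and $B_j$ correspond to $P_j$. Shrink $W_1$ and $W_2$ to disjoint balls. For $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$ we then have $B_1(f,g)=E(f,g)=B_2(f,g)$. The hypothesis and (4) give
$$\langle Kg,(A_1^{-1}-A_2^{-1})Kf\rangle=0 .$$
By Lemma 1, both $Kf$ and $Kg$ range over dense subspaces of $V'$. Hence $A_1^{-1}=A_2^{-1}$, and so $A_1=A_2$.

Let $\varphi\in C_c^\infty(\Omega)$, and choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\varphi$. For $\xi\in\mathbb R^n$ put $v=\chi e^{x\cdot\xi}$ and $w=\varphi e^{-x\cdot\xi}$. Then $w\,\partial^\alpha v=\xi^\alpha\varphi$, so
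$$0=\langle(A_1-A_2)v,w\rangle=\sum_{|\alpha|\le m}\langle a_{1,\alpha}-a_{2,\alpha},\varphi\rangle\,\xi^\alpha .$$
Every coefficient of this polynomial in $\xi$ vanishes. Since $\varphi$ was arbitrary, $a_{1,\alpha}=a_{2,\alpha}$ in $\Omega$. ∎

## 4. The product estimate for type (II)

The proof for type (I) is already complete. For type (II) we used the following estimate. It would follow from the Kato–Ponce inequality, but the strict inequality $r<t$ allows a direct proof.

**Lemma 3.** *Let $0\le r<t$ and $b\in L^\infty(\mathbb R^n)$. There is a constant $C$ such that $\|wJ^{-r}b\|_r\le C\|w\|_t$ for all $w\in H^t$.*

*Proof.* The case $r=0$ is clear, so let $r>0$. Let $h_\tau$ be the heat kernel, with $\hat h_\tau(\xi)=e^{-\tau|\xi|^2}$. Put
$$d\mu(\tau)=\Gamma(r/2)^{-1}\tau^{r/2-1}e^{-\tau}\,d\tau,\qquad\tau>0.$$
Euler's integral gives $(1+|\xi|^2)^{-r/2}=\int e^{-\tau|\xi|^2}d\mu(\tau)$. So $J^{-r}$ is convolution with the integrable function $\int h_\tau\,d\mu(\tau)$, and
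$$wJ^{-r}b=J^{-r}(bw)+\int_0^\infty T_\tau w\,d\mu(\tau),\qquad T_\tau w=w\,(h_\tau*b)-h_\tau*(bw).\tag{5}$$
The first term has $H^r$ norm $\|bw\|_0\le C\|w\|_t$.

Fix $\varepsilon=\min\{1,t-r\}$ and an integer $k>r$. We bound $T_\tau$ in two ways, with constants independent of $\tau$. First,
$$T_\tau w(x)=\int h_\tau(y)\,b(x-y)\,\big(w(x)-w(x-y)\big)\,dy .$$
Plancherel's theorem gives $\|w-w(\cdot-y)\|_0\le2|y|^\varepsilon\|w\|_\varepsilon$. Therefore
$$\|T_\tau w\|_0\le C\tau^{\varepsilon/2}\|w\|_\varepsilon .$$

Second, $\|\partial^\beta h_\tau\|_{L^1}=C_\beta\tau^{-|\beta|/2}$. Estimating the two terms of $T_\tau w$ separately, by the Leibniz rule and Young's convolution inequality, gives
$$\|T_\tau w\|_k\le C(1+\tau^{-1/2})^k\|w\|_k .$$

Interpolate with $\theta=r/k$, and put $\gamma=(1-\theta)\varepsilon$, so that $0<\gamma\le t-r$. We obtain
$$\|T_\tau w\|_r\le C\tau^{\gamma/2}(1+\tau^{-1/2})^r\,\|w\|_{r+\gamma}.$$
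The function $\tau^{\gamma/2}(1+\tau^{-1/2})^r$ is $\mu$-integrable: its product with the density of $\mu$ is $O(\tau^{\gamma/2-1})$ near zero and decays exponentially at infinity. Hence the integral in (5) also has $H^r$ norm at most $C\|w\|_t$. ∎

## 5. A remark on the definition of the data

For type (I), the form $B$ is bounded on all of $H^s\times H^s$. Our $\Lambda_P$ is then the DN map of [CMRU] evaluated on exterior test functions, which is all that their theorem uses.

For type (II), boundedness on $H^s\times H^s$ is asserted in [CMRU, Lemma 4.1], but it can fail. Take $\Omega=(0,1)$, $s=5/4$ and $P=\partial^2$ in $\Omega$. Let $w$ be a test function equal to $1$ on $[0,1]$. Let $u_N(x)=N^{-1}\psi(Nx)$, where $\psi\in C_c^\infty(-1,1)$ and $\psi'(0)=1$. Then $\|u_N\|_{5/4}=O(N^{-1/4})$, whereas $\int_0^1wu_N''\,dx=-1$ for all $N\ge1$.

This does not affect the statement of their uniqueness theorem. Its data involve $B$ only on $C_c^\infty(\Omega_e)+V$, where the form is given by (1). This is why we defined the DN map on that space.
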